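\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}\def\E{\mathbf{E}}\def\P{\mathbf{P}}
\def\A{\mathscr{A}}\def\eps{\varepsilon}
\def\proof{\noindent{\it Proof.~~}}\def\qed{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf The critical H\"older exponent for stochastic}
\medskip
\centerline{\Large\bf equations driven by general L\'evy processes}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\narrower\noindent\textit{Abstract.} One-dimensional stochastic equations
with a general L\'evy noise and a non-monotone coefficient are considered.
We find the H\"older exponent at which pathwise uniqueness breaks down. It
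is given by an integral test in the Cram\'er roots of the stochastic
exponentials of the noise whenever these roots stay away from zero. It
equals one when they approach zero along a sequence that is not too sparse.
The results are applied to noises with a Gaussian part, to regularly
varying and semistable noises, and to sums of stable noises.

\smallskip
\noindent\textit{Mathematics subject classifications (2020).}
Primary: 60H10; Secondary: 60G51, 60G52.

\smallskip
\noindent\textit{Keywords:} L\'evy process, strong solution, pathwise
uniqueness, Yamada--Watanabe condition, Cram\'er root.\par}

\section{Introduction}

Let $\{L_t\}$ be a real L\'evy process and let $b$ be a Lipschitz drift.
We ask how much continuity of $F$ is needed for the pathwise uniqueness of
\begin{equation}\label{1.1}
dx(t)=b(t,x(t))\,dt+F(t,x(t-))\,dL_t,\qquad t\ge0.
\end{equation}
For a Brownian motion the answer is the H\"older exponent $1/2$ of Yamada
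and Watanabe~\cite{YW}. For a symmetric stable process of index
$\alpha\in(1,2)$ it is the exponent $1/\alpha$ of Komatsu~\cite{K} and
Bass~\cite{B}. Both are sharp, even for coefficients bounded away from
zero; see \cite{Ba,BBC}.

Much of the later work assumes that the jumps preserve the order of
solutions. Li and Mytnik~\cite{LM}, continuing \cite{FL}, obtained the
exponent $1-1/\alpha$ for spectrally positive stable noise and
non-decreasing $F$; see also \cite{LP}. Fournier~\cite{F} interpolated
between $1-1/\alpha$ and $1/\alpha$ for skewed stable noise and monotone
$F$, by finding a power of the distance between two solutions that is a
martingale. Sufficient conditions for some non-stable noises were given in
\cite{TT}. For a Brownian term together with jumps, H\"opfner~\cite{H}
assumed summable jumps with a Lipschitz coefficient, and Nakagawa and
Suzuki~\cite{NS} assumed a Lipschitz Brownian coefficient. None of these
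works identifies the critical exponent of a general L\'evy process.

This paper gives a formula for that exponent. Let $\psi(\xi)$ be the rate
at which $\xi L$ makes moves of unit size, and let $\theta(\xi)\in[0,1]$ be
the Cram\'er root of the stochastic exponential of $\xi L$. Suppose that
$\theta(\xi)$ stays away from zero as $|\xi|\to\infty$. We prove that the
critical exponent is the supremum of those $\gamma$ for which
\begin{equation}\label{1.2}
\int_{0+}\exp\Big\{\int_r^1\theta\Big(\frac{\omega(s)}s\Big)\frac{ds}s\Big\}
\frac{dr}{r\,\psi(\omega(r)/r)}<\infty
\end{equation}
for some real function $\omega$ with $r\ll|\omega(r)|\le r^\gamma$. Above
this exponent there is a pathwise unique strong solution, and below it even
uniqueness in law can fail. No symmetry, scaling property or density is
assumed for the L\'evy measure. With the stable values
$\psi(\xi)=|\xi|^\alpha$ and $\theta=\alpha-1$, the integral (\ref{1.2})
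becomes $\int_{0+}|\omega|^{-\alpha}$, which is the integral of Bass and,
for $\alpha=2$, that of Yamada and Watanabe. In general the worst $\omega$
is not the largest one, since a smaller coefficient may select a smaller
root. We also prove that no exponent below one suffices if the roots tend
to zero along a sequence that is not too sparse. The remaining noises are
not classified here; see Remark~\ref{re2.4}.

The following consequences can be stated without further notation. The
coefficients are bounded, and H\"older continuity refers to the space
variable.

\begin{theorem}\label{th1.1}\sl
{\rm(i)} If $L$ has a non-zero Gaussian part, then, whatever its jumps,
(\ref{1.1}) has a pathwise unique strong solution for every $F$ that is
H\"older continuous of order $1/2$. This order cannot be lowered.

{\rm(ii)} Let $1<\alpha<2$. Suppose that $L$ has no Gaussian part and has
L\'evy measure $w(\log|u|)|u|^{-1-\alpha}du$, where $w$ is continuous,
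periodic and strictly positive. The critical exponent is $1/\alpha$ if $w$
is constant and is strictly larger otherwise. Every value in $[1/\alpha,1]$
occurs for some $w$.

{\rm(iii)} Let $B$ be a Brownian motion and $L$ an independent symmetric
stable process of index $\alpha\in(1,2)$. If $\sigma$ and $F$ are H\"older
continuous of orders $1/2$ and $1/\alpha$, then
$dx=b\,dt+\sigma\,dB+F\,dL$ has a pathwise unique strong solution.
\end{theorem}

By part (ii), an arbitrarily small smooth relative perturbation of the
L\'evy density can destroy the theorem of Komatsu and Bass. For a L\'evy
measure comparable to the stable one, there may be no sufficient H\"older
exponent below one.

Three ideas are taken from earlier work. Powers of the distance as test
functions come from \cite{K,F}. A Cram\'er root decides whether a
self-similar Markov process can leave zero continuously \cite{Fi,R}, and
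this was used to prove non-uniqueness in \cite{BDMZ}. Rapid switching
between coefficients is the chattering device of control theory. Here the
power is allowed to vary with the scale. A recursive choice of the powers
either produces a test function or produces a function $\omega$ satisfying
(\ref{1.2}), and from such a function we build a counterexample.

Section~\ref{s2} contains the statements and Section~\ref{s3} their proofs.
Particular noises are treated in Section~\ref{s4}, where
Theorem~\ref{th1.1} is deduced. The letters $c$ and $C$ denote positive
constants that may change from line to line.

\section{Main uniqueness and non-uniqueness results}\label{s2}

Let $L$ have Gaussian variance $a\ge0$, L\'evy measure $\nu$, and drift
$\mu$ relative to the truncation $1_{\{|u|\le1\}}$. We assume that $a>0$ or
$\nu(\R)=\infty$. \textit{Integrals against $\nu$ are taken over $[-1,1]$}
unless stated otherwise. A \textit{solution} of (\ref{1.1}) is a c\`adl\`ag
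process satisfying the equation and adapted to a filtration in which $L$ is
a L\'evy process. It is \textit{strong} if it is adapted to the augmented
filtration of $L$. \textit{Pathwise uniqueness} means that two solutions
with the same filtration, noise and initial value are indistinguishable.

For $0<\gamma\le1$, let $\mathscr H_\gamma$ be the class of bounded Borel
functions $F$ on $\R_+\times\R$ satisfying
\[
|F(t,x)-F(t,y)|\le K|x-y|^\gamma,\qquad t\ge0,\ x,y\in\R,
\]
for some $K$. We always take $b\in\mathscr H_1$. The \textit{critical
exponent} $\gamma_c(L)$ is the infimum of those $\gamma$ for which pathwise
uniqueness holds for all $b\in\mathscr H_1$ and $F\in\mathscr H_\gamma$.

We use two standard facts. An equation with bounded coefficients that are
Borel in $t$ and continuous in $x$ has a weak solution \cite{JM}. Weak
existence and pathwise uniqueness imply strong existence \cite{BLP}.

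For $\xi\in\R$ and $0<q\le2$, define
\begin{align*}
\psi(\xi)&=a\xi^2+\int(1\wedge\xi^2u^2)\,\nu(du),\\
\Phi(\xi,q)&=q\mu\xi+\frac a2q(q-1)\xi^2
 +\int\big(|1+\xi u|^q-1-q\xi u\big)\,\nu(du).
\end{align*}
The function $\psi$ is even and increases to infinity on $\R_+$. If the
jumps of $L$ larger than one are removed, the solution of
$dy=\xi y_-\,dL$ with $y(0)=1$ has $\E|y(t)|^q=e^{t\Phi(\xi,q)}$. The
ratio $\Phi(\xi,q)/q$ is continuous and non-decreasing in $q$. With
$\sup\emptyset=0$, we set
\[
\theta(\xi)=\sup\{q\in(0,1]:\Phi(\xi,q)\le0\},\qquad
\theta_*=\liminf_{|\xi|\to\infty}\theta(\xi).
\]
Writing $h_q(y)=|1+y|^q+|1-y|^q-2$, we have
\begin{equation}\label{2.1}
\Phi(\xi,q)+\Phi(-\xi,q)=aq(q-1)\xi^2+\int h_q(\xi u)\,\nu(du).
\end{equation}
The first two integrals in the next lemma are those computed in
\cite[Section~2]{F}.

\begin{lemma}\label{le2.1}\sl
Let $\kappa(s,q)=\frac2\pi\Gamma(-s)\Gamma(1+q)\Gamma(s-q)\sin\frac{\pi q}2$.
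For $1<\alpha<2$ and $0<q<\alpha$ we have $\kappa(\alpha,q)>0$ and
\begin{align*}
\int_0^\infty[(1+y)^q-1-qy]\frac{dy}{y^{1+\alpha}}
 &=-\kappa(\alpha,q)\cos\frac{\pi q}2,\\
\int_0^\infty[|1-y|^q-1+qy]\frac{dy}{y^{1+\alpha}}
 &=-\kappa(\alpha,q)\cos\Big(\pi\alpha-\frac{\pi q}2\Big).
\end{align*}
For $0<q\le1$ and $q<\mathrm{Re}\,s<2$,
\[
\hat h_q(s):=\int_0^\infty h_q(y)\frac{dy}{y^{1+s}}
=-2\kappa(s,q)\cos\frac{\pi s}2\cos\frac{\pi(s-q)}2,
\]
the singularity at $s=1$ being removable. In particular, $\hat h_q$ has no
non-real zeros, and for real $s$ it has the sign of $1+q-s$.
\end{lemma}

\proof Split the first two integrals at $y=1$ and continue each piece
analytically in $\alpha$. The contributions of the polynomial terms cancel.
What remains is, in terms of the beta function, $B(-\alpha,\alpha-q)$ and
$B(-\alpha,1+q)+B(1+q,\alpha-q)$, respectively. Euler's reflection formula
gives the stated values. Adding them and continuing analytically gives
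$\hat h_q$. \qed

It is convenient to put $r=e^{-k}$ and $\xi(k)=\omega(r)/r$ in (\ref{1.2}).
A \textit{gauge} is a Borel function $k\mapsto\xi(k)$ from $\R_+$ to
$\R\setminus\{0\}$ with $|\xi(k)|\ge1$ and $|\xi(k)|\to\infty$. It is
\textit{of order} $\gamma$ if $|\xi(k)|\le e^{(1-\gamma)k}$ for all large
$k$. For $\eps\in\R$ let
\[
I_\eps(\xi)=\int_0^\infty
\exp\Big\{\int_0^k[\theta(\xi(s))+\eps]\,ds\Big\}\frac{dk}{\psi(\xi(k))},
\]
and define
\begin{equation}\label{2.2}
\gamma(L)=\sup\{\gamma\in(0,1):I_0(\xi)<\infty
\mbox{ for some gauge $\xi$ of order }\gamma\}.
\end{equation}
We consider the following conditions on the noise:
\begin{itemize}
\item[(2.a)] $\theta_*>0$.
\item[(2.b)] There is a sequence with $|\xi_{n+1}|\ge2|\xi_n|>2$ such that
$\theta(\xi_n)\to0$ and $\log|\xi_{n+1}|=O(\log\psi(\xi_n))$.
\item[(2.c)] There are a sequence with $|\xi_{n+1}|\ge2|\xi_n|>2$ and a
non-increasing sequence $q_n\in(0,1]$ such that $\Phi(\xi_n,q_n)\to\infty$ and
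\[
\sum_{j\le n}q_j\log|\xi_{j+1}/\xi_j|=o\big(\log\Phi(\xi_n,q_n)\big).
\]
\end{itemize}

\begin{theorem}\label{th2.2}\sl
Suppose that (2.a) holds. Then $\gamma_c(L)=\gamma(L)\in(0,1)$. More
precisely:

{\rm(i)} If $\gamma>\gamma(L)$ and $F\in\mathscr H_\gamma$, then
(\ref{1.1}) has a pathwise unique strong solution for every $x(0)\in\R$.

{\rm(ii)} If $\gamma<\gamma(L)$, there is $F\in\mathscr H_\gamma$ with
$F(t,0)=0$ such that (\ref{1.1}), with $b=0$ and $x(0)=0$, has a solution
other than zero. Thus uniqueness in law fails.

The coefficient in {\rm(ii)} can be taken independent of $t$ if, for one
choice of sign, $\limsup_{\xi\to\infty}[\theta(\pm\xi)-\theta(\mp\xi)]\le0$.
This is the case when $\nu$ is symmetric.
\end{theorem}

\begin{theorem}\label{th2.3}\sl
Suppose that (2.b) or (2.c) holds. Then $\gamma_c(L)=1$. Indeed, for every
$\gamma<1$ there is a coefficient as in Theorem~\ref{th2.2}{\rm(ii)}.
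\end{theorem}

\begin{remark}\label{re2.4}\rm
The two theorems leave out only noises with $\theta_*=0$ that satisfy
neither (2.b) nor (2.c). For such a noise, $\log|\xi_{n+1}|/\log\psi(\xi_n)$
is unbounded along every sequence with $|\xi_{n+1}|\ge2|\xi_n|$ on which
the roots tend to zero. We make no claim about these noises. The endpoint
$\gamma=\gamma(L)$ is treated only in Theorems~\ref{th4.5} and~\ref{th4.6}.
Our counterexamples vanish at the origin, and we do not know whether
$\gamma(L)$ remains critical for coefficients bounded away from zero.
\end{remark}

\section{Proofs of Theorems~\ref{th2.2} and \ref{th2.3}}\label{s3}

We may assume that $L$ has no jumps larger than one. Such jumps occur at
isolated times, so pathwise uniqueness can be checked between them. In the
other direction, our non-zero solutions will leave zero before time one
with positive probability. Independently, there is with positive
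probability no large jump before that time. Weak existence continues a
solution after time one or after a large jump.

For a function $\phi$ that is twice differentiable near $z$, put
\[
\A_v\phi(z)=\mu v\phi'(z)+\frac a2v^2\phi''(z)
+\int[\phi(z+vu)-\phi(z)-vu\phi'(z)]\,\nu(du).
\]
The value of $\A_{\xi z}$ on $|\cdot|^q$ at $z\ne0$ is $|z|^q\Phi(\xi,q)$.
We shall often use that $\A_v\phi(z)\le\A_vV(z)$ if $\phi\le V$ and
$\phi(z)=V(z)$.

\begin{proposition}\label{pr3.1}\sl
Let $K$ bound the Lipschitz constant of $b$ and the $\gamma$-H\"older
constant of $F$. Suppose that there are $c,C>0$ with the following
property. For each $\eta>0$ there is a non-negative $\phi\in C^2(\R)$ such
that $\phi(0)=0$, $\phi(z)\ge c(z^2\wedge1)$ for $|z|\ge\eta$, and
\begin{equation}\label{3.1}
\A_v\phi(z)+K|z\phi'(z)|\le C\phi(z)+\eta,\qquad
|z|\le1,\ |v|\le K|z|^\gamma .
\end{equation}
Then pathwise uniqueness holds for (\ref{1.1}).
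\end{proposition}

\proof Let $Z$ be the difference of two solutions with the same initial
value, and let $\tau$ be its exit time from $[-1,1]$. By It\^o's formula,
$e^{-C(t\wedge\tau)}\phi(Z(t\wedge\tau))-\eta(t\wedge\tau)$ is a local
supermartingale, bounded below on bounded time intervals. Hence
$\E\phi(Z(t\wedge\tau))\le\eta te^{Ct}$. Letting $\eta\to0$ gives
$Z(t\wedge\tau)=0$ almost surely for each $t$, so $Z$ vanishes identically.
\qed

We need two inequalities that hold for every $L$. Let
\[
D(\xi)=a\xi^2+\int\big[1\wedge(|1+\xi u|-1)^2\big]\,\nu(du).
\]
If $q>0$ and $q+\eps\le q'\le2$, then for $x\ge0$,
\[
\frac{x^{q'}-1}{q'}-\frac{x^q-1}q=\int_1^x(s^{q'}-s^q)\frac{ds}s
\ge c_\eps[1\wedge(x-1)^2].
\]
Therefore
\begin{equation}\label{3.2}
\Phi(\xi,q')/q'-\Phi(\xi,q)/q\ge c_\eps D(\xi).
\end{equation}
Next, $1\wedge(|1+y|-1)^2$ is comparable to $1\wedge y^2$ outside any
neighbourhood of $y=-2$. Near $-2$ the function $h_q$ is strictly positive,
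and everywhere $h_q(y)\ge-C(1\wedge y^2)$. So (\ref{2.1}) gives, for
$0<q<1$,
\begin{equation}\label{3.3}
c_q\psi(\xi)\le C_qD(\xi)+\Phi(\xi,q)+\Phi(-\xi,q).
\end{equation}

The next lemma shows that (2.a) itself controls the drift and the long
jumps.

\begin{lemma}\label{le3.2}\sl
Under (2.a) there is $p\in(1,2)$ such that $|\xi|^p\le C\psi(\xi)$ and
$\psi(\xi)\le CD(\xi)$ for large $|\xi|$, and
\begin{equation}\label{3.4}
\int(\xi^2u^2\wedge|\xi u|^p)\,\nu(du)\le C\psi(\xi),\qquad\xi\in\R.
\end{equation}
\end{lemma}

\proof Fix $0<q<\theta_*$ and $R\ge1$ such that $\Phi(\xi,q)\le0$ for
$|\xi|\ge R$. Then (\ref{3.3}) gives the bound by $D$. Put $p=1+q/2$. The
other assertions are clear if $a>0$, and (\ref{3.4}) is clear for bounded
$\xi$. So let $a=0$ and $\xi>R$.

Define $J(y)=\int_0^yh_q(s)s^{-1-p}ds$. Then $|J(y)|\le Cy^{2-p}$, and
$J(\infty)>0$ by Lemma~\ref{le2.1}. Since $h_q$ is negative on $(0,1]$ and
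strictly increasing on $[1,\infty)$, we have $J(y)<J(\infty)$ for all $y$.
By (\ref{2.1}), $\int h_q(tu)\nu(du)\le0$ for $t\ge R$. Integrating this
against $t^{-1-p}dt$ over $(R,\xi)$ yields
\begin{equation}\label{3.5}
\int|u|^pJ(\xi|u|)\,\nu(du)\le\int|u|^pJ(R|u|)\,\nu(du)<\infty .
\end{equation}
If $\int|u|^p\nu(du)$ were finite, letting $\xi\to\infty$ would contradict
$J<J(\infty)$. Hence that integral is infinite. Choose $y_0\ge1$ so that
$J\ge J(\infty)/2$ on $[y_0,\infty)$. Then (\ref{3.5}) gives
\[
\int_{\{\xi|u|\ge y_0\}}|u|^p\nu(du)
\le C+C\xi^{2-p}\int_{\{\xi|u|<y_0\}}u^2\nu(du)\le C+C\xi^{-p}\psi(\xi).
\]
The left side tends to infinity with $\xi$. Hence $\xi^{-p}\psi(\xi)\to\infty$,
and the constant on the right can be absorbed. This proves (\ref{3.4}). \qed

Our test functions are powers with a variable exponent. Write
$k(z)=-\log|z|$. For a smooth function $g:\R\to(0,2)$ let
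\[
G(k)=\int_0^kg(s)\,ds,\qquad f_g(z)=\exp\{-G(k(z))\},
\]
with $f_g(0)$ defined by continuity. The function $f_g$ is even and
increases on $\R_+$, and
\begin{equation}\label{3.6}
zf_g'(z)=g(k)f_g(z),\qquad z^2f_g''(z)=[g(k)^2-g(k)-g'(k)]f_g(z),
\end{equation}
where $k=k(z)$.

\begin{lemma}\label{le3.3}\sl
Assume (2.a), and let $0<\eps<(\theta_*/5)\wedge(p-1)$. There are
$\eta_0\in(0,1)$, $R\ge1$ and $c,C>0$ such that $\theta(\xi)\ge4\eps$ for
$|\xi|\ge R$ and the following holds. If $\eps\le g\le1+\eps$ and
$|g'|\le\eta_0$, then for $f=f_g$ and $z\ne0$:
\begin{itemize}
\item[\rm(i)] $|\A_{\xi z}f(z)|\le C[1+\psi(\xi)]f(z)$ for all $\xi$;
\item[\rm(ii)] $\A_{\xi z}f(z)\le0$ if $|\xi|\ge R$ and
$g(k(z))\le\theta(\xi)-\eps$;
\item[\rm(iii)] $\A_{\xi z}f(z)\ge c\psi(\xi)f(z)$ if $|\xi|\ge R$ and
$g(k(z))\ge\theta(\xi)+\eps$.
\end{itemize}
\end{lemma}

\proof Put $k=k(z)$, $q=g(k)$ and $l=\log|1+y|$. Then
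$f(z+zy)/f(z)=\exp\{\int_0^lg(k-s)ds\}$. The exponent differs from $ql$ by
at most $\eta_0l^2/2$, and both lie between $\eps l$ and $(1+\eps)l$. As
$1+\eps<p$,
\[
\Big|\frac{f(z+zy)}{f(z)}-|1+y|^q\Big|
\le\frac{\eta_0l^2}2\big(e^{\eps l}\vee e^{(1+\eps)l}\big)
\le C\eta_0(y^2\wedge|y|^p).
\]
Together with (\ref{3.4}) and (\ref{3.6}), this gives
\begin{equation}\label{3.7}
|\A_{\xi z}f(z)/f(z)-\Phi(\xi,q)|\le C\eta_0\psi(\xi),
\end{equation}
with $C$ independent of $\eta_0$. Lemma~\ref{le3.2} also gives
$|\Phi(\xi,q)|\le C[1+\psi(\xi)]$, which proves (i).

If $0<\theta(\xi)<1$, then $\Phi(\xi,\theta(\xi))=0$. If $\theta(\xi)=1$,
then $\mu\xi\le\Phi(\xi,1)\le0$. In either case
$\Phi(\xi,\theta(\xi))=o(\psi(\xi))$ as $|\xi|\to\infty$. By (\ref{3.2})
and Lemma~\ref{le3.2}, for large $|\xi|$ we obtain
\begin{equation}\label{3.8}
\begin{array}{ll}
\Phi(\xi,q)\le-c\psi(\xi)&\mbox{if }\eps\le q\le\theta(\xi)-\eps,\\[2pt]
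\Phi(\xi,q)\ge c\psi(\xi)&\mbox{if }\theta(\xi)+\eps\le q\le1+\eps.
\end{array}
\end{equation}
Taking $\eta_0$ small in (\ref{3.7}) proves (ii) and (iii). \qed

We shall remove the singularity of a test function at zero as follows. Fix
a smooth even $\chi:\R\to[0,1]$ with $\chi(x)=0$ for $|x|\le1/2$ and
$\chi(x)=1$ for $|x|\ge1$. Let $V\ge0$ be even and $C^2$ away from zero.
Suppose that, for some $r,\Lambda>0$, we have
$V(rx)\le\Lambda(1+|x|)^p$ for all $x$, and
$r|V'|+r^2|V''|\le\Lambda$ on $[r/2,2r]$. Put $\phi(z)=\chi(z/r)V(z)$.
Under (2.a) we have
\begin{equation}\label{3.9}
\begin{array}{ll}
\A_v\phi(z)\le\A_vV(z)&\mbox{if }|z|>r,\\[2pt]
|\A_v\phi(z)|+|z\phi'(z)|\le C\Lambda[1+\psi(v/r)]&\mbox{if }|z|\le r.
\end{array}
\end{equation}
The first line holds because $\phi\le V$. For the second, the first order
Taylor remainder of $x\mapsto\phi(rx)$ at a point of $[-1,1]$, with
increment $y$, is at most $C\Lambda(y^2\wedge|y|^p)$. So
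Lemma~\ref{le3.2} applies.

\begin{lemma}\label{le3.4}\sl
Assume (2.a) and let $\lambda>1$. For all small $\eps>0$ and every gauge
$\xi$, if $I_{-\eps}(\xi)<\infty$ then $I_\eps(\xi(\lambda\,\cdot))<\infty$.
\end{lemma}

\proof Let $T(k)=\int_0^k\theta(\xi(s))ds$, so that
$T(k)\ge(\theta_*-o(1))k$. If $\eps(1+\lambda)<(\lambda-1)\theta_*$, then
$\lambda^{-1}T(\lambda k)+\eps k\le T(\lambda k)-\eps\lambda k$ for large
$k$. A change of variable finishes the proof. \qed

\noindent\textit{Proof of Theorem~\ref{th2.2}{\rm(i)}.~}
First, $\gamma(L)>0$, because the gauge $e^{(1-\gamma)k}$ has finite $I_0$
when $(1-\gamma)p>1$. Also $\gamma(L)\le1-\theta_*/2$, because
$\psi(\xi)\le C\xi^2$.

We may assume $\gamma<1$; put $\delta=1-\gamma$. By Lemma~\ref{le3.4} with
$\lambda$ close to one, we can fix $\eps$ as in Lemma~\ref{le3.3} so that
\begin{equation}\label{3.12}
I_{-4\eps}(\xi)=\infty\quad\mbox{for every gauge with }
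|\xi(k)|=O(e^{\delta k}).
\end{equation}
Take $K\ge R$ as in Proposition~\ref{pr3.1}. Let $N=10/(\eps\eta_0)$ and
$B_j=[jN,(j+1)N)$. Fix $M>0$; the constants below do not depend on $M$.

\textit{Step 1) Choice of the exponents.} We define $g$ on $B_0,B_1,\dots$
in turn. When $g$ is known on $[0,jN)$, set
\[
\Xi_j=\big\{\xi:R\le|\xi|\le Ke^{\delta(j+1)N},\
\psi(\xi)\ge e^{G(jN)-M}\big\}.
\]
If $\Xi_j$ is empty, we stop. Otherwise let
$t_j=\inf_{\Xi_j}\theta\ge4\eps$. Choose $g$ on $B_j$ to be smooth and equal
to $\eps$ near both ends, with
\[
|g'|\le\eta_0,\qquad\eps\le g\le t_j-\eps,\qquad
\int_{B_j}g(s)\,ds\ge N(t_j-2\eps).
\]
The choice of $N$ makes this possible.

Suppose that the construction never stops. Pick $\xi_j\in\Xi_j$ with
$\theta(\xi_j)\le t_j+\eps$, and let $\xi(k)=\xi_j$ on $B_j$. Since
$G(jN)\to\infty$, this is a gauge, and $|\xi(k)|=O(e^{\delta k})$. For
$k\in B_j$,
\[
\int_0^k[\theta(\xi(s))-4\eps]\,ds\le G(jN)-\eps Nj+N .
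\]
Hence $I_{-4\eps}(\xi)\le\sum_jNe^{M+N-\eps Nj}<\infty$, contrary to
(\ref{3.12}). So there is a first $n$ with $\Xi_n=\emptyset$. Put $g=\eps$
outside $[0,nN)$, and let $f=f_g$, $r=e^{-nN}$ and
$\phi(z)=\chi(z/r)f(z)$.

\textit{Step 2) Verification of (\ref{3.1}).} Let $|v|\le K|z|^\gamma$.
Suppose first that $r<|z|\le1$. Then $k(z)\in B_j$ for some $j<n$, and
$\xi=v/z$ satisfies $|\xi|\le Ke^{\delta(j+1)N}$. There are three cases.
If $|\xi|<R$, then $\A_vf(z)\le Cf(z)$ by Lemma~\ref{le3.3}(i). If
$\xi\in\Xi_j$, then $\A_vf(z)\le0$ by Lemma~\ref{le3.3}(ii). In the
remaining case $f(z)\psi(\xi)\le e^{-M}$, so that
$\A_vf(z)\le Cf(z)+Ce^{-M}$. In all cases $|zf'(z)|\le2f(z)$.

Suppose next that $|z|\le r$, so that $|v/r|\le Ke^{\delta nN}$. Since
$\Xi_n$ is empty and $K\ge R$, we have
$f(r)\psi(Ke^{\delta nN})<e^{-M}$. Consequently
$f(r)[1+\psi(v/r)]\le Ce^{-M}$.

By (\ref{3.9}) with $\Lambda=Cf(r)$, inequality (\ref{3.1}) now holds with
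$Ce^{-M}$ in place of $\eta$. Finally $f(z)\ge z^2\wedge1$, and in
particular $r^2\le f(r)\le Ce^{-M}$. Since $M$ is arbitrary,
Proposition~\ref{pr3.1} gives pathwise uniqueness. Strong existence
follows. \qed

We turn to the counterexamples. The coefficient will be $\xi_jz$ on the
$j$th range of scales. In passing from one range to the next it may have
to vanish, or to take other unfavourable values. We deal with this by
moving the transition rapidly among several disjoint positions.

Suppose we are given $0<k_1<k_2<\cdots$ with $k_{j+1}\ge k_j+2$, real
numbers $\xi_j$, and integers $N_j\ge1$. For $1\le i\le N_j$ let
$\zeta_{j,i}$ be the continuous function such that
\[
\zeta_{j,i}(k)=\xi_{j-1}\ \mbox{ for }k\le k_j+\frac{i-1}{N_j},\qquad
\zeta_{j,i}(k)=\xi_j\ \mbox{ for }k\ge k_j+\frac i{N_j},
\]
and $\zeta_{j,i}$ is linear in between. At each $k$, all but at most one of
these $N_j$ functions take the value $\xi_{j-1}$ or $\xi_j$. The next
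result does not require (2.a).

\begin{proposition}\label{pr3.5}\sl
Let $0<\delta<1$, $f=f_g$ and $r_j=e^{-k_j-2}$. Suppose that
\begin{equation}\label{3.13}
N_j(|\xi_{j-1}|+|\xi_j|)=O(e^{\delta k_j}),\qquad
r_j^{-2}[f(2r_j)-f(r_j)]\to\infty,
\end{equation}
and that for all large $j$,
\begin{equation}\label{3.14}
\frac1{N_j}\sum_{i=1}^{N_j}\A_{z\zeta_{j,i}(k(z))}f(z)\ge2,
\qquad k_j\le k(z)<k_{j+1}.
\end{equation}
Then there is $F\in\mathscr H_{1-\delta}$ with $F(t,0)=0$ such that
$dZ=F(t,Z_-)\,dL$, $Z(0)=0$, has a solution on $[0,1]$ other than zero. If
$N_j=1$ for all large $j$, then $F$ is independent of $t$.
\end{proposition}

\proof \textit{Step 1) The coefficient.} After discarding finitely many
indices, we may assume that (\ref{3.14}) holds for all $j\ge1$, and that all
$N_j=1$ in the last case. Let $i_j(t)$ run periodically through
$1,\dots,N_j$. It spends equal times at these values, and its period is
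$1/m_j$, where the integer $m_j$ is chosen in Step 3. With $k=k(z)$, define
\[
F(t,z)=\begin{cases}z\,\zeta_{j,i_j(t)}(k),&k_j\le k<k_{j+1},\\
z\,\xi_0(k-k_1+1)^+,&k<k_1,\end{cases}
\]
and $F(t,0)=0$. This function is continuous in $z$ and vanishes for large
$|z|$. By (\ref{3.13}), $|F|\le C|z|^{1-\delta}$ and
$|\partial_zF|\le C|z|^{-\delta}$ almost everywhere. So
$F\in\mathscr H_{1-\delta}$, with bounds independent of the $m_j$.

\textit{Step 2) Approximate solutions.} Fix $n$ and put $r=r_n$. Start a
process $Z_n$ at $2r$, and let it follow the equation while $|Z_n|>r$.
There the coefficient is Lipschitz. Whenever the process enters $[-r,r]$,
restart it at once from $\pm2r$, with the sign chosen at random so that
the displacement has conditional mean zero. Then
\[
Z_n=2r+Y_n+U_n,\qquad Y_n(t)=\int_0^tF(s,Z_n(s-))\,dL_s,
\]
where $U_n$ is the sum of the displacements. Between two restarts $Y_n$
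moves by at least $r$, so the restarts do not accumulate. Let $Q_n$ be
their number up to time one. The processes $Z_n$ are uniformly bounded, and
Doob's inequality gives $\E\sup_{t\le1}U_n(t)^2\le36r^2\E Q_n$. Each
restart increases $f$ by at least $f(2r)-f(r)$. By It\^o's formula,
\begin{equation}\label{3.15}
\E f(Z_n(1))-f(2r)\ge\E\int_0^1\A_{F(s,Z_n(s))}f(Z_n(s))\,ds
+[f(2r)-f(r)]\E Q_n .
\end{equation}

\textit{Step 3) Averaging.} On $\{k_j\le k(z)\le k_j+1\}$, let
$W_{j,i}(z)$ be the $i$th summand in (\ref{3.14}) minus the average of the
summands. Let $W_{j,i}=0$ elsewhere. These functions are even and
continuous, they have compact support, and $\sum_iW_{j,i}=0$. For
$|z|\ge r$,
\[
\A_{F(s,z)}f(z)\ge2-C1_{\{|z|>e^{-k_1}\}}+\sum_{j\le n}W_{j,i_j(s)}(z).
\]
For $j\le n$ the function $W_{j,i}$ vanishes on $[-2r,2r]$, so it depends
only on $|z|\vee2r$. The increment of $|Z_n|\vee2r$ over a time interval is
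at most the oscillation of $Y_n$ on that interval. Indeed, if there is a
restart in the interval, both end values lie between $2r$ and $2r$ plus
the oscillation. On an interval of length $h\le1$ the oscillation has
second moment at most $Ch$, uniformly in $n$ and in the choice of periods.

If $Z_n$ is frozen at the beginning of each period of $i_j$, the integral
of $W_{j,i_j(s)}(Z_n(s))$ over $[0,1]$ becomes zero. By uniform continuity
of the $W_{j,i}$ we can therefore choose $m_j$, independently of $n\ge j$
and of the other periods, so that
\[
\Big|\E\int_0^1W_{j,i_j(s)}(Z_n(s))\,ds\Big|\le2^{-j}.
\]
Now (\ref{3.15}) gives
\begin{equation}\label{3.16}
\E f(Z_n(1))-f(2r_n)+C\int_0^1\P\{|Z_n(s)|>e^{-k_1}\}\,ds
\ge1+[f(2r_n)-f(r_n)]\E Q_n .
\end{equation}

\textit{Step 4) The limit.} The left side of (\ref{3.16}) is bounded. By
(\ref{3.13}) we get $r_n^2\E Q_n\to0$, so $U_n\to0$ uniformly in
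probability. Since $F$ is bounded, Aldous' criterion shows that $(Z_n,L)$
is tight in $D([0,1],\R^2)$. In any limit point $(Z,L)$, the process $L$ is
a L\'evy process in the filtration generated by the pair. Cutting $F$ off
near $z=0$ shows that it is a uniform limit of functions that are
continuous in $z$ and piecewise constant in $t$ on a finite partition. So
the stochastic integrals converge jointly with $(Z_n,L)$; see
\cite[Theorem~2.2]{KP}. Thus $Z$ solves the equation with $Z(0)=0$. If $Z$
were identically zero, the left side of (\ref{3.16}) would tend to zero
along the subsequence. This is impossible. \qed

\noindent\textit{Proof of Theorem~\ref{th2.2}{\rm(ii)}.~}
Put $\delta=1-\gamma$. By (\ref{2.2}) and Lemma~\ref{le3.4}, there are a
gauge $\xi$ of order $\gamma$ and an $\eps$ as in Lemma~\ref{le3.3} with
$I_{3\eps}(\xi)<\infty$. Let $N$ and $B_j$ be as in the proof of (i), and
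let $T(k)=\int_0^k[\theta(\xi(s))+3\eps]ds$. The Lebesgue measure of
$\{k\in B_j:\psi(\xi(k))<e^{T(k)}\}$ tends to zero. So for large $j$ we can
select a value $\xi_j$ taken by the gauge on $B_j$ with
\begin{equation}\label{3.17}
\psi(\xi_j)\ge e^{T(jN)},\qquad
N\theta(\xi_j)\le\int_{B_j}\theta(\xi(s))\,ds+o(1).
\end{equation}
Set $\xi_j=R$ for the remaining $j$. Choose a smooth $g$ with
$|g'|\le\eta_0$ that equals $1+\eps$ on $\R_-$ and on each $[jN,jN+1]$, and
that satisfies
\[
\theta(\xi_j)+\eps\le g\le1+\eps\ \mbox{ on }B_j,\qquad
\int_{B_j}g(s)\,ds\le N[\theta(\xi_j)+2\eps].
\]
Then $G((j+1)N)\le T((j-1)N)-\eps Nj+o(j)$. For $f=f_g$ it follows that
\begin{equation}\label{3.18}
\inf_{k(z)\in B_j}f(z)[\psi(\xi_{j-1})\wedge\psi(\xi_j)]\to\infty .
\end{equation}

Take $k_j=jN$. Let $N_j=1$ if $\xi_{j-1}\xi_j>0$, and $N_j=2$ otherwise.
Both parts of (\ref{3.13}) hold, the second because
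$f(2r)-f(r)\ge(2^\eps-1)r^{1+\eps}$ for $r\le1$. For
$k(z)\in[k_j+1,k_{j+1})$, inequality (\ref{3.14}) follows from
Lemma~\ref{le3.3}(iii) and (\ref{3.18}). For $k(z)\in[k_j,k_j+1]$ we have
$g=1+\eps$, so Lemma~\ref{le3.3}(iii) applies to every $\xi$ with
$|\xi|\ge R$. At least one of the $\zeta_{j,i}(k(z))$ has modulus at least
$|\xi_{j-1}|\wedge|\xi_j|$, and its summand tends to infinity by
(\ref{3.18}). The other summand, if any, is bounded below by
Lemma~\ref{le3.3}(i) and (iii). Thus (\ref{3.14}) holds, and
Proposition~\ref{pr3.5} proves (ii).

Under the last condition of the theorem, we may replace every $\xi_j$ by
$|\xi_j|$, or every $\xi_j$ by $-|\xi_j|$, without affecting (\ref{3.17}).
Then all $N_j=1$. If $\nu$ is symmetric, then
$\Phi(\xi,q)-\Phi(-\xi,q)=2q\mu\xi=o(\psi(\xi))$, and (\ref{3.8}) gives
$\theta(\xi)-\theta(-\xi)\to0$. \qed

\noindent\textit{Proof of Theorem~\ref{th2.3}.~}
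We first show that (2.b) implies (2.c). Fix $0<q<1$. For large $n$ we have
$\Phi(\xi_n,q/2)>0$, and so $\Phi(\xi_n,q)\ge cD(\xi_n)$ by (\ref{3.2}).
Then (\ref{3.3}) gives $\max_\pm\Phi(\pm\xi_n,q)\ge c_q\psi(\xi_n)$. Let
$q_n$ decrease to zero slowly enough, and change the signs of the $\xi_n$
where necessary. We obtain $\Phi(\xi_n,q_n)\ge\psi(\xi_n)^{1/2}$ for large
$n$. The sum in (2.c) is $o(\log|\xi_{n+1}|)$, so (2.c) holds.

Now assume (2.c). Let $0<\delta<1$ and $k_j=3\delta^{-1}\log|\xi_j|$. Choose
a smooth non-increasing $g\le1$ that equals $q_{j-1}$ on $[k_j,k_j+1]$ and
$q_j$ on $[k_j+2,k_{j+1}]$ for $j\ge2$. Let $f=f_g$. Since $G$ is concave,
$f(z+zy)\ge f(z)|1+y|^{g(k(z))}$ for all $y$. Hence
\begin{equation}\label{3.19}
\A_{\xi z}f(z)\ge f(z)\Phi(\xi,g(k(z))).
\end{equation}
On $[0,k_{j+1}+1]$ we have $g\ge q_j$, and by (2.c),
\[
G\le C+3\delta^{-1}\sum_{i\le j}q_i\log|\xi_{i+1}/\xi_i|
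=o\big(\log\Phi(\xi_j,q_j)\big).
\]
For large $j$ it follows that
\begin{equation}\label{3.20}
\A_{\xi_jz}f(z)\ge f(z)\Phi(\xi_j,q_j)\ge4,\qquad0\le k(z)\le k_{j+1}+1 .
\end{equation}
For $|\xi|\le|\xi_j|$ and $|z|\le1$, (\ref{3.19}) also gives
$\A_{\xi z}f(z)\ge-C_0\xi_j^2$ with a constant $C_0$. Take
$N_j=\lceil C_0\xi_j^2\rceil+2$. All but one of the summands in
(\ref{3.14}) are at least $4$, so (\ref{3.14}) holds.

The first part of (\ref{3.13}) holds because $|\xi_j|^3=e^{\delta k_j}$.
For the second, $\Phi(\xi_j,q_j)\le q_j\Phi(\xi_j,1)\le Cq_j/r_j$. By
(\ref{3.20}) we get
$f(2r_j)-f(r_j)\ge(2^{q_j}-1)f(r_j)\ge cr_j$. Proposition~\ref{pr3.5} now
gives the counterexample. Since uniqueness holds for Lipschitz
coefficients, $\gamma_c(L)=1$. \qed

\section{Equations with particular noises}\label{s4}

In many cases the integral test can be evaluated. Let
\[
\beta_*=\liminf_{\xi\to\infty}\frac{\log\psi(\xi)}{\log\xi}.
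\]

\begin{corollary}\label{co4.1}\sl
If $\beta_*>0$, then $\gamma_c(L)\le1-\theta_*/\beta_*$. Equality holds if
$\theta(\xi_n)\to\theta_*$ along a sequence with $|\xi_{n+1}|\ge2|\xi_n|>2$
and $\log|\xi_{n+1}|\sim\log|\xi_n|$.
\end{corollary}

\proof For $\theta_*=0$ use Theorem~\ref{th2.3}. Let $\theta_*>0$ and
$\delta=1-\gamma$. Suppose $\delta\beta_*<\theta_*$. Take $l_n\to\infty$
with $\log\psi(e^{\delta l_n})\sim\delta\beta_*l_n$. For any gauge of order
$\gamma$, the integrand of $I_0$ tends to infinity uniformly on
$[l_n-1,l_n]$. So $I_0$ diverges. Suppose instead $\delta\beta_*>\theta_*$.
For large $k$ let $\xi(k)$ be the last $\xi_n$ with
$|\xi_n|\le e^{\delta k}$. The integrand is then at most
$\exp\{(\theta_*-\delta\beta_*+o(1))k\}$, so $I_0$ converges. \qed

The positivity parameter $\rho$ of a strictly stable law of index
$\alpha\in(1,2)$ lies in $[1-1/\alpha,1/\alpha]$. The positive and negative
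tails of its L\'evy measure have weights in the ratio
$c_+:c_-=\sin\pi\alpha\rho:\sin\pi\alpha(1-\rho)$. Put
\[
\theta_+=2\alpha(1-\rho)-1,\qquad\theta_-=2\alpha\rho-1 .
\]
Let $\nu_\alpha$ be this L\'evy measure on all of $\R$. By
Lemma~\ref{le2.1} and the addition formulas,
\begin{equation}\label{4.1}
\int_\R(|1\pm y|^q-1\mp qy)\,\nu_\alpha(dy)
=c\,\kappa(\alpha,q)\sin\frac{\pi(q-\theta_\pm)}2,\qquad0<q<\alpha,
\end{equation}
with $c>0$ independent of $q$.

\begin{corollary}\label{co4.2}\sl
Let $a=0$. Suppose that $\nu((x,1])$ and $\nu([-1,-x))$ are
$(c_\pm+o(1))x^{-\alpha}\ell(x)$ as $x\downarrow0$, where $\ell$ is slowly
varying and $c_++c_->0$. If $1<\alpha<2$, then
$\gamma_c(L)=1\wedge(1/\alpha+|2\rho-1|)$. If $0<\alpha\le1$, then
$\gamma_c(L)=1$. The value is also $1$ for gamma and variance gamma
processes.
\end{corollary}

\proof Let $1<\alpha<2$. By Karamata's theorem,
$\Phi(\pm\xi,q)/[\xi^\alpha\ell(1/\xi)]$ converges to a positive multiple
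of (\ref{4.1}) as $\xi\to\infty$. Hence $\theta(\pm\xi)\to\theta_\pm\vee0$
and $\beta_*=\alpha$, and Corollary~\ref{co4.1} applies.

Let $\alpha\le1$ and $q<\alpha$. With the same normalization, (\ref{2.1})
converges to a positive multiple of $\hat h_q(\alpha)>0$. So (2.b) holds
with $\xi_n=\pm2^n$ for suitable signs.

In the last case use $h_q(y)\ge q\log|1-y^2|$. It shows that (\ref{2.1}) is
at least $cq(\log\xi)^2$ for large $\xi$, uniformly in $q$. So (2.c) holds
with $\xi_n=\pm2^n$ and $q_n=n^{-3/2}$. \qed

\begin{theorem}\label{th4.3}\sl
Let $a=0$ and $\nu(du)=w(\log|u|)|u|^{-1-\alpha}du$, where $1<\alpha<2$ and
$w>0$ is continuous with period $T$. Define
\[
P(v,q)=\int_0^\infty h_q(y)w(\log y-v)\frac{dy}{y^{1+\alpha}},\qquad
\theta_w=\sup\{q\in(0,1]:\max_vP(v,q)\le0\}.
\]
Then $\gamma_c(L)=1-\theta_w/\alpha$. Moreover $\theta_w\le\alpha-1$, with
equality only for constant $w$, and $\theta_w$ takes every value in
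$[0,\alpha-1]$.
\end{theorem}

\proof For $\xi\ge1$ we have
$\Phi(\pm\xi,q)=\xi^\alpha P(\log\xi,q)+O(\xi)$. The ratio $P(v,q)/q$ is
continuous, periodic in $v$ and strictly increasing in $q$. So the infimum
of $\theta$ over $[\xi,e^T\xi]$ tends to $\theta_w$ as $\xi\to\infty$, and
the same holds for negative arguments. As $\beta_*=\alpha$,
Corollary~\ref{co4.1} gives the formula.

The Fourier coefficients of $v\mapsto P(-v,\alpha-1)$ are those of $w$
multiplied by $\hat h_{\alpha-1}(\alpha-2\pi in/T)$. By Lemma~\ref{le2.1}
this factor vanishes exactly when $n=0$. Thus $P(\cdot,\alpha-1)$ has mean
zero, and it vanishes identically only for constant $w$. So
$\theta_w=\alpha-1$ for constant $w$, and $\theta_w<\alpha-1$ otherwise.

Let $w_0$ be the $T$-periodization of a fixed non-negative bump supported
in $(\log2,\log3)$. In
$\int_0^\infty\log|1-y^2|\,w_0(\log y)y^{-1-\alpha}dy$, the bump and its
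translates to the right contribute positively. Those to the left
contribute $O(e^{-(2-\alpha)T})$. So the integral is positive for large
$T$, and it stays positive when a small constant is added to $w_0$. For
the resulting $w$ we have $P(0,q)>0$ for all $q$, because
$h_q(y)\ge q\log|1-y^2|$. Hence $\theta_w=0$. By the strict monotonicity in
$q$, the root $\theta_w$ varies continuously along the segment joining
this $w$ to a constant. \qed

The bound in Corollary~\ref{co4.1} can be strict, so the integral test is
needed in general.

\begin{example}\label{ex4.4}\rm
Let $\alpha(\cdot)$ be a $C^1$ function from $\R_+$ into a compact
subinterval of $(1,2)$, with $s\alpha'(s)\to0$. Put
$S(v)=\int_0^v\alpha(s)ds$. Let $a=\mu=0$ and
$\nu(du)=e^{S(-\log|u|)}|u|^{-1}du$ on $[-1,1]$. By dominated convergence,
$\Phi(\pm e^v,q)=e^{S(v)}[\hat h_q(\alpha(v))+o(1)]$. Therefore
\[
\theta(\pm e^v)=\alpha(v)-1+o(1),\qquad
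\log\psi(e^v)=S(v)+O(1)=(\alpha(v)+o(1))v .
\]
The gauge $e^{(1-\gamma)k}$ has integrand
$\exp\{(\gamma\alpha(k)-1+o(1))k\}$. So $I_0$ converges if
$\gamma\limsup\alpha<1$.

Conversely, let a gauge of order $\gamma$ have finite $I_0$. Outside a set
of finite measure its integrand is at most one, and then
$ck\le\log|\xi(k)|\le k$ for large $k$. There
$\theta(\xi(k))=\alpha(k)-1+o(1)$. Thus
$\int_0^k\theta(\xi(s))ds=(\alpha(k)-1+o(1))k$, and the same bound on the
integrand gives $\gamma\alpha(k)\le1+o(1)$. Hence
$\gamma_c(L)=1/\limsup\alpha$, whereas $1-\theta_*/\beta_*=1/\liminf\alpha$.
\end{example}

The last two results reach the critical exponent itself. In the first,
each noise keeps its own exponent. A Brownian motion counts as the stable
case $\alpha=2$, $\rho=1/2$.

\begin{theorem}\label{th4.5}\sl
Let $L_1,\dots,L_m$ be independent strictly stable processes with indices
$\alpha_i\in(1,2]$ and positivity parameters $\rho_i$. Put
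$t_i=2\alpha_i(1-\rho_i)-1$ if $F_i$ is non-decreasing in $x$, and
$t_i=2\alpha_i[\rho_i\wedge(1-\rho_i)]-1$ otherwise. If $t_i>0$ and
$F_i\in\mathscr H_{1-t_i/\alpha_i}$ for each $i$, then
\[
dx(t)=b(t,x(t))\,dt+\sum_{i=1}^mF_i(t,x(t-))\,dL_i(t)
\]
has a pathwise unique strong solution for every $x(0)\in\R$.
\end{theorem}

\proof Here we keep the large jumps, and $\A$ denotes the sum of the full
generators of the $v_iL_i$. We have $|v_i|\le K|z|^{1-t_i/\alpha_i}$, and
$v_i/z\ge0$ in the monotone case. Fix $1<p<\min_i\alpha_i$.
Proposition~\ref{pr3.1} and (\ref{3.9}) hold with the same proofs, with
$\sum_i|v_i/r|^{\alpha_i}$ in place of $\psi(v/r)$. Arrange that
$t_1\le\dots\le t_m$. By scaling and (\ref{4.1}), or directly for a
Brownian motion,
\begin{equation}\label{4.2}
\A|\cdot|^q(z)\le C\sum_i(q-t_i)^+|z|^{q-t_i},\qquad t_1\le q\le p .
\end{equation}
Let $V_l(z)=M_l|z|^{q_l}$ with $M_l\ge1$ and $q_l=t_l+\eps_l\le p$, where
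$\eps_l>0$. Put $V=(\sum_lV_l^{-1})^{-1}$. For fixed $z\ne0$, the
Cauchy--Schwarz inequality gives $V\le\sum_l[V(z)/V_l(z)]^2V_l$, with
equality at $z$. Hence
\begin{equation}\label{4.3}
\A V\le\sum_l(V/V_l)^2\A V_l .
\end{equation}
By (\ref{4.2}), the right side is at most $C$ times the sum of the terms
\[
T_{i,l}=(V^2/V_l)(q_l-t_i)^+|z|^{-t_i}.
\]

Given $\eta>0$, we choose $M_1,\eps_1,M_2,\eps_2,\dots$ in this order so
that every $T_{i,l}\le\eta$ on $0<|z|\le1$. If $t_i>t_l$, the term vanishes
for small $\eps_l$. If $t_i=t_l$, it is at most $\eps_lM_l$. If $t_i<t_l$,
then $i<l$ and
\[
T_{i,l}\le2|z|^{-t_i}\big[V_i\wedge(V_i^2/V_l)\big].
\]
The bound with $V_i$ is $2M_i|z|^{\eps_i}$, which is at most $\eta$ on a
neighbourhood of zero that does not depend on $M_l$. On the rest of
$[-1,1]$ the other bound is at most $\eta$ for large $M_l$, whatever
$\eps_l$ is.

Thus $\A V\le C\eta$. Also $|zV'|\le2V$ and $V\ge m^{-1}(z^2\wedge1)$.
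Finally apply (\ref{3.9}) with $\Lambda=O(r^{q_m})$. The error on
$[-r,r]$ is $O(r^{q_m-t_m})$, which tends to zero with $r$. So
Proposition~\ref{pr3.1} applies. \qed

For $m=1$ this contains the H\"older exponents of \cite{YW,K,B,LM,F}.

\begin{theorem}\label{th4.6}\sl
If $a>0$, then $\gamma_c(L)=1/2$, and (\ref{1.1}) has a pathwise unique
strong solution for every $F\in\mathscr H_{1/2}$ and $x(0)\in\R$.
\end{theorem}

\proof By dominated convergence,
\begin{equation}\label{4.4}
\Phi(\xi,q)/\xi^2\to aq(q-1)/2\quad\mbox{as }|\xi|\to\infty,\qquad0<q<2 .
\end{equation}
So $\theta(\xi)\to1$ and $\beta_*=2$, and Corollary~\ref{co4.1} gives
$\gamma_c(L)=1/2$.

For the endpoint we verify (\ref{3.1}) with $K\ge1$. By evenness it is
enough to take $0<z\le1$ and $v=\xi z$ with $z\xi^2\le K^2$. Put
\[
\Upsilon(\xi)=|\mu\xi|+2\int(|\xi u|-1)^+\nu(du).
\]
This function increases with $|\xi|$ and is at most $C\xi^2$ for
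$|\xi|\ge1$. By Fubini's theorem,
$\int_1^\infty\Upsilon(\xi)\xi^{-3}d\xi<\infty$. So the numbers
$d_n=2a^{-1}e^{-2n}\Upsilon(e^{n+1})$ are summable. Fix $n_0>1+\log K$ with
$\sum_{n\ge n_0}d_n\le1/2$.

Given $M>0$, choose a bounded continuous $\lambda\ge0$ that vanishes on
$\R_-$ and satisfies
\[
\lambda\ge d_n\ \mbox{ on }[2n-2\log K,\,2n+2+M]\ \mbox{ for }n\ge n_0,
\qquad\int\lambda(s)\,ds\le M/2+C .
\]
Let $V_1$ be even, with $V_1(0)=0$ and
$V_1'(z)=\exp\{\int_0^{k(z)}\lambda(s)ds\}$ for $z>0$. Then $V_1$ is concave
on $\R_+$, and $1\le V_1'\le W:=Ce^{M/2}$ there. Concavity gives
\[
V_1(z+y)-V_1(z)-yV_1'(z)\le2V_1'(z)(|y|-z)^+,\qquad y\in\R,
\]
and therefore
\[
\A_{\xi z}V_1(z)\le zV_1'(z)\big[\Upsilon(\xi)-a\lambda(k(z))\xi^2/2\big].
\]
If $|\xi|<e^{n_0}$, the right side is at most $CV_1(z)$. If
$|\xi|\ge e^{n_0}$ and $z\xi^2<e^{-M}$, it is at most $CWe^{-M}$. In the
remaining case $e^n\le|\xi|<e^{n+1}$ for some $n\ge n_0$, and
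$k(z)\in[2n-2\log K,2n+2+M]$. Then the right side is non-positive. Thus
\[
\A_{\xi z}V_1(z)\le CV_1(z)+Ce^{-M/2},
\]
with $C$ independent of $M$.

Let $V_2(z)=M_2|z|^{1+\eps}$ with $M_2\ge1$ and $0<\eps<p-1$, and let
$V=(V_1^{-1}+V_2^{-1})^{-1}$. By (\ref{4.4}),
$\Phi(\xi,1+\eps)\le a\eps\xi^2+C_\eps$. Also
$V^2/V_2\le(Wz)\wedge(W^2/M_2)$. So (\ref{4.3}) gives
\[
\A_{\xi z}V(z)\le CV(z)+Ce^{-M/2}+a\eps K^2W+C_\eps W^2/M_2 .
\]
The last three terms are made arbitrarily small by choosing $M$, $\eps$ and
$M_2$ in this order. We have $|zV'|\le2V$ and $V\ge(z^2\wedge1)/2$. In
(\ref{3.9}) we may take $\Lambda=O(r^{1+\eps})$, and $\psi(v/r)\le C/r$ for
$|z|\le r$. The error is $O(r^\eps)$, and Proposition~\ref{pr3.1} applies.
\qed

\begin{remark}\rm
Parts (i), (ii) and (iii) of Theorem~\ref{th1.1} are contained in
Theorems~\ref{th4.6}, \ref{th4.3} and~\ref{th4.5}, respectively. In (i),
and in (ii) when the critical exponent is less than one, the
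counterexamples can be taken independent of time by Theorem~\ref{th2.2}.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BLP} Barczy, M., Li, Z. and Pap, G. (2015): Yamada--Watanabe
results for stochastic differential equations with jumps. \textit{Int. J.
Stoch. Anal.}, Art.\ 460472.

\bibitem{Ba} Barlow, M.T. (1982): One-dimensional stochastic differential
equations with no strong solution. \textit{J. London Math. Soc.}
\textbf{26}, 335--347.

\bibitem{B} Bass, R.F. (2003): Stochastic differential equations driven by
symmetric stable processes. \textit{S\'em. Probab. XXXVI}, Lecture Notes in
Math.\ \textbf{1801}, 302--313.

\bibitem{BBC} Bass, R.F., Burdzy, K. and Chen, Z.-Q. (2004): Stochastic
differential equations driven by stable processes for which pathwise
uniqueness fails. \textit{Stochastic Process. Appl.} \textbf{111}, 1--15.

\bibitem{BDMZ} Berestycki, J., D\"oring, L., Mytnik, L. and Zambotti, L.
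(2015): Hitting properties and non-uniqueness for SDEs driven by stable
processes. \textit{Stochastic Process. Appl.} \textbf{125}, 918--940.

\bibitem{Fi} Fitzsimmons, P.J. (2006): On the existence of recurrent
extensions of self-similar Markov processes. \textit{Electron. Commun.
Probab.} \textbf{11}, 230--241.

\bibitem{F} Fournier, N. (2013): On pathwise uniqueness for stochastic
differential equations driven by stable L\'evy processes. \textit{Ann.
Inst. H. Poincar\'e Probab. Statist.} \textbf{49}, 138--159.

\bibitem{FL} Fu, Z. and Li, Z. (2010): Stochastic equations of non-negative
processes with jumps. \textit{Stochastic Process. Appl.} \textbf{120},
306--330.

\bibitem{H} H\"opfner, R. (2009): An extension of the Yamada--Watanabe
condition for pathwise uniqueness to stochastic differential equations with
jumps. \textit{Electron. Commun. Probab.} \textbf{14}, 447--456.

\bibitem{JM} Jacod, J. and M\'emin, J. (1981): Existence of weak solutions
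for stochastic differential equations with driving semimartingales.
\textit{Stochastics} \textbf{4}, 317--337.

\bibitem{K} Komatsu, T. (1982): On the pathwise uniqueness of solutions of
one-dimensional stochastic differential equations of jump type.
\textit{Proc. Japan Acad. Ser. A} \textbf{58}, 353--356.

\bibitem{KP} Kurtz, T.G. and Protter, P. (1991): Weak limit theorems for
stochastic integrals and stochastic differential equations. \textit{Ann.
Probab.} \textbf{19}, 1035--1070.

\bibitem{LM} Li, Z. and Mytnik, L. (2011): Strong solutions for stochastic
differential equations with jumps. \textit{Ann. Inst. H. Poincar\'e Probab.
Statist.} \textbf{47}, 1055--1067.

\bibitem{LP} Li, Z. and Pu, F. (2012): Strong solutions of jump-type
stochastic equations. \textit{Electron. Commun. Probab.} \textbf{17},
no.~33.

\bibitem{NS} Nakagawa, T. and Suzuki, R. (2026): Pathwise stability for
one-dimensional SDEs driven by Brownian motion and a symmetric stable
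process. arXiv:2608.17540.

\bibitem{R} Rivero, V. (2007): Recurrent extensions of self-similar Markov
processes and Cram\'er's condition II. \textit{Bernoulli} \textbf{13},
1053--1070.

\bibitem{TT} Takeuchi, A. and Tsukada, H. (2019): Remark on pathwise
uniqueness of stochastic differential equations driven by L\'evy processes.
\textit{Stoch. Anal. Appl.} \textbf{37}, 155--170.

\bibitem{YW} Yamada, T. and Watanabe, S. (1971): On the uniqueness of
solutions of stochastic differential equations. \textit{J. Math. Kyoto
Univ.} \textbf{11}, 155--167.

\end{thebibliography}

\end{document}
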